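\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mon}[1]{\langle #1\rangle}

\title{Families of Artin-Schreier-Witt covers with constant $a$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $p$, Farnell and Pries proved that the $a$-number of the curve $y^p-y=f(x)$ is determined by the orders of the poles of $f(x)$ when these orders divide $p-1$. In this paper, we extend their formula to cyclic covers of degree $p^N$ of any ordinary curve, with any number of branch points and inertia groups of any orders. The ramification breaks at each branch point are assumed to have the form $d,pd,p^2d,\ldots$. For every such branching datum, we find the least $a$-number and decide whether the $a$-number is constant. For odd $p$, it is constant exactly when each $d$ divides $p-1$, apart from one exception with $p=3$. When each $d$ divides $p-1$ and the branch points are totally ramified, we also compute the rank of every power of the Cartier operator. Finally, we show that the whole $p$-divisible group is constant in the families of Farnell and Pries, which answers a question of theirs.
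\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $Y\to X$ be a $\ZZ/p^N$-cover of smooth projective connected $k$-curves. The genus and the $p$-rank of $Y$ can be read off from those of $X$ and the ramification. The next invariant of the $p$-torsion of the Jacobian is the $a$-number $a_Y$, which is the corank of the Cartier operator $\cC$ on $H^0(Y,\Omega^1_Y)$. It obeys no such formula in general, even when $N=1$ and $X=\PP^1$.

Farnell and Pries \cite{FP} found an exception. Suppose $Y$ has equation $y^p-y=f(x)$, where $f(x)\in k(x)$ has poles of orders $d_0,\ldots,d_m$, all dividing $p-1$. They proved that $a_Y=\sum_j a(d_j)$, where $a(d)=(p-1)d/4$ for even $d$ and $a(d)=(p-1)(d^2-1)/(4d)$ for odd $d$. They asked whether the Ekedahl-Oort type and the Dieudonn\'e module are also determined by the $d_j$.

Their theorem has been extended in several ways. Booher and Cais \cite{BC} bounded $a_Y$ for all $\ZZ/p$-covers, and deduced the same formula over any ordinary base. Their lower bound is attained over every ordinary base, by work of Cais and Ulmer \cite{CU} following \cite{AMB}. Groen \cite{Groen} gave bounds for the powers of $\cC$. For $N>1$, Dang and Groen \cite{DG} proved an analogue for $\ZZ/9$-covers of $\PP^1$, and they expected one for all $p$ and $N$. Booher, Cais, Kramer-Miller and Upton \cite{BCKU} treated covers of $\PP^1$ with a single branch point and breaks $d,pd,p^2d,\ldots$, where $d\mid p-1$. They found the $a$-number, and the ranks of the higher powers of $\cC$ up to a bounded error.

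Say that a branch point has {\it type $(d,n)$} if its inertia group has order $p^n$ and its upper ramification breaks are $d,pd,\ldots,p^{n-1}d$. Here $p\nmid d$, and the breaks after the first are as small as possible. Every branch point of a $\ZZ/p$-cover has type $(d,1)$ for some $d$. For odd $p$, let
\[
A(d,n)=\frac{d(p-1)(p^{2n-1}-p)}{4(p+1)}+\sum_{u=1}^{(p-1)/2}\left(\left\lceil\frac{d(2u-1+p)}{2p}\right\rceil-\left\lceil\frac{d(2u-1+p^{-n})}{2p}\right\rceil\right).
\]
For $p=2$, let $A(d,n)=\lfloor (d(2^{2n-1}+1)+3)/12\rfloor$. Our main result is the following (see Section \ref{Smain}).

\begin{theorem}\label{T1}
Let $Q_0,\ldots,Q_m$ be distinct points of an ordinary curve $X$. Let $d_j,n_j$ be positive integers with $p\nmid d_j$, and let $N=\max n_j$. Consider the family of $\ZZ/p^N$-covers $Y\to X$ which have type $(d_j,n_j)$ at $Q_j$ and are unramified elsewhere.
\begin{enumerate}
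\item The least value of $a_Y$ in this family is $\sum_{j=0}^m p^{N-n_j}A(d_j,n_j)$.
\item For odd $p$, the $a$-number is constant in this family if and only if, for each $j$, either $d_j\mid p-1$ or $(p,d_j,n_j)=(3,5,1)$. For $p=2$ it is always constant.
\item If $p$ is odd and each $d_j$ divides $p-1$, then every cover in the family has
\[
a_Y=\sum_{j=0}^m p^{N-n_j}\left(a(d_j)+\frac{d_j(p-1)(p^{2n_j-1}-p)}{4(p+1)}\right).
\]
\end{enumerate}
\end{theorem}

The theorem of Farnell and Pries for odd $p$ is the case $N=1$, $X=\PP^1$ of part (3). Part (3) confirms the expectation of Dang and Groen, and part (2) shows exactly how far the hypothesis $d_j\mid p-1$ can be relaxed. Part (1) extends the theorem of Cais and Ulmer to all $N$. For $p=2$, the case $N=1$ is due to Voloch \cite{Voloch}, and totally ramified towers were treated in \cite{BC2}. The condition $N=\max n_j$ is only a normalization, since an unramified $p$-group cover of an ordinary curve is ordinary.

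More can be said when the branch points are totally ramified. For an integer $b\ge0$ with base $p$ expansion $b=\sum_{i\ge0}b_ip^i$, and for a real number $\tau>0$, define
\[
\xi(b)=\frac{1}{p+1}\sum_{i\ge0}b_i\,(p^i+p^{-i-1}),\qquad \mu(\tau)=\min\{b\ge0\mid \xi(b)>\tau\}.
\]

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $n_j=N$ and $d_j\mid p-1$ for all $j$. Then, for every cover in the family and every $r\ge1$, the kernel of $\cC^r$ on $H^0(Y,\Omega^1_Y)$ has dimension
\[
\sum_{j=0}^m\sum_{l\ge1}\min\left\{\frac{r(p-1)l}{d_j},\ \max\{0,\,p^N-\mu(l/d_j)\}\right\}.
\]
\end{theorem}

This removes the error term from the result of \cite{BCKU}, and it allows any ordinary base and any number of branch points.

The last result answers \cite[Question 1]{FP}. Let $\varpi$ be a uniformizer of $\ZZ_p[\zeta_p]$, and let $\varphi$ be the automorphism of $W(k)[\zeta_p]$ which is Frobenius on $W(k)$ and fixes $\zeta_p$. For $0\le e\le p-1$, let $M_e$ be the Dieudonn\'e module $W(k)[\zeta_p]$ with $F=\varpi^e\varphi$ and $V=pF^{-1}$.

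\begin{theorem}\label{T3}
Let $Y$ be the curve $y^p-y=f(x)$, where $f(x)\in k(x)$ has poles of orders $d_0,\ldots,d_m$, all dividing $p-1$. The Dieudonn\'e module of ${\rm Jac}(Y)[p^\infty]$ is isomorphic to
\[
M_0^m\oplus M_{p-1}^m\oplus\bigoplus_{j=0}^m\bigoplus_{l=1}^{d_j-1}M_{l(p-1)/d_j}.
\]
Thus the $p$-divisible group and the Ekedahl-Oort type depend only on the orders of the poles.
\end{theorem}

For $p\ge5$, Theorems \ref{T1} and \ref{T3} give a dichotomy for Artin-Schreier curves with fixed pole orders. If all the orders divide $p-1$, then the $p$-divisible group is constant; otherwise even the $a$-number varies. For $p=2$, the Ekedahl-Oort type of a $\ZZ/2$-cover of an ordinary curve was determined in \cite{EP,BGK}.

The proofs use two ideas from earlier work. One is the filtration by the Galois action which underlies the lower bound in \cite{BC}. The other is the description of $\cC$ by a $T$-adic splitting function, as in \cite{DWX,BCKU}. The new ingredient is a class of lattices of local 1-forms which is stable under $\cC$, and on which the effect of $\cC$ depends only on the type (Lemma \ref{Lkey}). It reduces Theorem \ref{T1} to a question about the middle graded piece of the filtration.

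\section{Background}

\subsection{Artin-Schreier-Witt covers}\label{Switt}

Let $K=k((1/x))$, and let $K'/K$ be a cyclic extension of degree $p^n$ with generator $\sigma$. Then $K'=K(y)$ for a Witt vector $y$ of length $n$ with $\sigma y=y-1$ and
\begin{equation}\label{Ewitt}
Fy-y=\sum_{i=0}^{n-1}\ \sum_{l>0,\ p\nmid l}V^i[c_{il}x^l],
\end{equation}
where almost all of the $c_{il}\in k$ are zero. The $a$th upper break is $\max\{p^{a-1-i}l\mid i<a,\ c_{il}\ne0\}$, see \cite{KW}. So $K'/K$ has type $(d,n)$ exactly when $c_{0d}\ne0$ and $l<p^id$ for every other non-zero $c_{il}$. In that case we rescale $x$ so that $c_{0d}=1$.

Let $Q_0,\ldots,Q_m$ be distinct points of a curve $X$, with complement $U$ and completed local fields $K_j$. The map $\cO(U)\to\bigoplus_jK_j/(F-1)K_j$ is surjective, because $F-1$ is surjective on the completed local rings and on $H^1(X,\cO_X)$. By induction on $N$, the same holds for Witt vectors of length $N$. Therefore the restrictions to the fields $K_j$ of a $\ZZ/p^N$-cover of $U$ can be prescribed arbitrarily.

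\subsection{The Cartier operator and the $a$-number}

The Cartier operator is additive, commutes with automorphisms and separable traces, and satisfies $\cC(g^p\omega)=g\,\cC(\omega)$. It sends $x^l\dd x/x$ to $x^{l/p}\dd x/x$ if $p\mid l$, and to $0$ otherwise. Its kernel consists of the exact forms.

Let $B_X$ be the kernel of the surjection of sheaves $\cC:\Omega^1_X\to\Omega^1_X$. It is a coherent $\cO_X^p$-module with $h^0(B_X)=a_X$ and $\chi(B_X)=0$. The curve $X$ is {\it ordinary} if $a_X=0$, and then $H^0(B_X)=H^1(B_X)=0$.

\subsection{The Artin-Hasse exponential}

Let $E(u)=\sum_a\epsilon_au^a\in\FF_p[[u]]$ be the reduction of $\exp(\sum_{i\ge0}u^{p^i}/p^i)$, and put $\epsilon_a=0$ for $a<0$. For any $\FF_p$-algebra $D$, the map
\begin{equation}\label{Ehom}
W_n(D)\to(D[T]/T^{p^n})^\times,\qquad (a_0,\ldots,a_{n-1})\mapsto\prod_iE(a_iT^{p^i})
\end{equation}
is a group homomorphism.

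\begin{lemma}\label{Lminor}
Let $i\ge0$, and let $b_1<b_2<\cdots$ be the integers $\ge i$ in a fixed class $\rho$ modulo $p$. For every $t\ge1$, the matrix $(\epsilon_{b_a-b})$, with $1\le a\le t$ and $i\le b<i+t$, is invertible.
\end{lemma}

\begin{proof}
Let $g_b$ be the sum of the terms of $u^bE(u)$ whose exponent is in the class $\rho$, and let $z=u^p+u^{p^2}+\cdots$. The operator $u\,\dd/\dd u$ multiplies $u^bE(u)$ by $b+u+z$. Hence $\rho g_b=(b+z)g_b+g_{b+1}$. It follows that $g_i,\ldots,g_{i+t-1}$ have the same span as $g_i,zg_i,\ldots,z^{t-1}g_i$. Since $\epsilon_a=1/a!$ for $0\le a<p$, the series $g_i$ has order $b_1$. So $z^{a-1}g_i$ has order $b_a$, and the lemma follows.
\end{proof}

\section{The $a$-number of a family of Artin-Schreier-Witt covers}

In Sections \ref{Scoord}--\ref{Scount}, we fix an extension $K'/K$ of type $(d,n)$ and write $P=p^n$. Let $\cO=k[[1/x]]$, and let $\Omega_K$ and $\Omega_{K'}$ be the spaces of continuous 1-forms. The {\it degree} of a non-zero form $\sum a_lx^l\dd x/x\in\Omega_K$ is the largest $l$ with $a_l\neq0$. The form is regular exactly when its degree is negative.

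\subsection{Coordinates for local 1-forms}\label{Scoord}

Let $T\in\FF_p[\langle\sigma\rangle]$ be the nilpotent element with $E(T)=\sigma$. Then $R=k[\langle\sigma\rangle]$ equals $k[T]/T^P$. Let $\Theta\in K'[T]/T^P$ be the image of $y$ under \eqref{Ehom}. Applying $\sigma^{-1}$ to the coefficients of $\Theta$ multiplies it by $E(T)$. By \eqref{Ewitt}, raising the coefficients to the $p$th power multiplies it by
\[
\Phi=\prod_{i,l}E(c_{il}x^lT^{p^i}).
\]
The map $\omega\mapsto\Tr_{K'/K}(\Theta\omega)$ from $\Omega_{K'}$ to $R\otimes_k\Omega_K$ is therefore $R\otimes_k K$-linear. Modulo $T$ it is the trace, so it is surjective. It is then bijective by dimension. We use it to write each element of $\Omega_{K'}$ as a series in the {\it monomials}
\[
\mon{b,l}=T^bx^l\,\dd x/x\qquad(0\le b<P,\ l\in\ZZ).
\]
In these coordinates, the Cartier operator of $K'$ is multiplication by $\Phi$, followed by the Cartier operator of $K$ applied to the coefficient of each $T^b$.

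The monomial $\mon{b,l}$ has {\it height} $b$, {\it weight} $db-l$ and {\it coweight} $db-pl$. The height, weight or coweight of a non-zero series is the least one among its monomials. Its {\it initial form} is the sum of its terms of least weight.

Every term $T^bx^l$ of $\Phi-E(Tx^d)$ has $db-l>0$. So, if $\omega$ has weight $c$, then all monomials of $\cC(\omega)$ have coweight at least $c$. The part of coweight $c$ is the image of the initial form of $\omega$ under the semi-linear map
\begin{equation}\label{Egamma}
\gamma_c:\ \mon{b,db-c}\mapsto\sum_{\substack{b\le b'<P\\ db'\equiv c\bmod p}}\epsilon_{b'-b}\,\mon{b',(db'-c)/p}.
\end{equation}

\subsection{Action of the Cartier operator}

\begin{definition}
Let $0\le i<P$, and let $\kappa=(\kappa_b)_{i\le b<P}$ be a non-decreasing sequence of real numbers. Let $S(i,\kappa)$ be the set of monomials $\mon{b,l}$ with $b\ge i$ and weight greater than $\kappa_b$. A {\it staircase of shape $(i,\kappa)$} is the space of all, possibly infinite, linear combinations of a family of forms $\omega_\alpha$ indexed by $\alpha\in S(i,\kappa)$, where every monomial of $\omega_\alpha-\alpha$ has both greater height and greater weight than $\alpha$.
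\end{definition}

Given such a shape and an integer $c$, let
\[
s(c)=\#\{b\mid\kappa_b<c\},\qquad t(c)=\#\{b\mid i\le b<P,\ db\equiv c\bmod p\}.
\]
There are $s(c)$ monomials of weight $c$ in $S(i,\kappa)$, and their heights are $i,\ldots,i+s(c)-1$. We restrict $\gamma_c$ to their span. Its target is the span of the $t(c)$ monomials of coweight $c$ and height at least $i$.

\begin{lemma}\label{Lkey}
Let $\cL$ be a staircase of shape $(i,\kappa)$.
\begin{enumerate}
\item The map $\gamma_c$ has rank $\min\{s(c),t(c)\}$. The non-zero elements of its kernel are the initial forms of the exact elements of $\cL$ of weight $c$.
\item The space $\cC(\cL)$ is a staircase of shape $(i,\kappa')$, where
\[
\kappa'_b=\frac{\kappa_{b^*}+(p-1)db}{p},\qquad b^*=i+\left\lfloor\frac{b-i}{p}\right\rfloor.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials in the source and the target of $\gamma_c$ by height. By Lemma \ref{Lminor}, all leading principal minors of $\gamma_c$ are non-zero. This gives the rank. It also shows that the image projects isomorphically onto the span of the first $\min\{s(c),t(c)\}$ target monomials.

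Let $t_0=\lfloor(P-i)/p\rfloor$, so that $t(c)\in\{t_0,t_0+1\}$. The function $s(c)$ is non-decreasing and runs from $0$ to $P-i$. Let $c_0$ be the least integer with $s(c_0)>t_0$. Then $\gamma_c$ is injective for $c<c_0$ and surjective for $c\ge c_0$. Successive approximation gives the following.
\begin{quote}
$(*)$ For $c\ge c_0$, every series of height $\ge i$ and coweight $\ge c$ is $\cC(\omega)$ for some $\omega\in\cL$ of weight $\ge c$.
\end{quote}
The initial form of an exact element of weight $c$ lies in $\ker\gamma_c$. Conversely, if $\ker\gamma_c\ne0$ then $c\geq c_0$. A lift to $\cL$ of an element of $\ker\gamma_c$ can then be made exact by adding terms of greater weight, using $(*)$. This proves (1).

For (2), order monomials by coweight and then by height. Let $S'$ be the set of first monomials of the non-zero elements of $\cC(\cL)$. In coweight $c$, the set $S'$ consists of the first $\min\{s(c),t(c)\}$ target monomials. This follows from $(*)$ if $c\ge c_0$, and from the injectivity of $\gamma_{c'}$ for all $c'\le c$ if $c<c_0$. A target monomial of height $b$ has place $b^*-i+1$ in its list. So $\mon{b,l}\in S'$ exactly when $b \geq i$ and $db-pl>\kappa_{b^*}$. Since
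\begin{equation}\label{Eweights}
p(db-l)=(db-pl)+(p-1)db,
\end{equation}
this says that $S'=S(i,\kappa')$.

By elimination, $\cC(\cL)$ consists of the combinations of forms $\omega_\alpha$, for $\alpha\in S'$, such that $\omega_\alpha-\alpha$ involves only monomials which come after $\alpha$ and are not in $S'$. Let $\alpha=\mon{b,l}$, and let $\mon{b_1,l_1}$ be such a monomial. Then
\[
\kappa_{b_1^*}\ge db_1-pl_1\ge db-pl>\kappa_{b^*},
\]
so $b_1>b$. By \eqref{Eweights}, $\mon{b_1,l_1}$ also has greater weight than $\alpha$.
\end{proof}

\subsection{Regular 1-forms}

From now on, $\kappa_b=d(b-\xi(b))$. The definition of $\xi$ gives
\[
p\,\xi(b)=b-\lfloor b/p\rfloor+\xi(\lfloor b/p\rfloor).
\]
This means that $\kappa'=\kappa$ when $i=0$. Let $\Omega^{(i)}$ be the space of regular forms in $T^i\Omega_{K'}$, so that $\Omega^{(P)}=0$.

\begin{proposition}\label{Pregular}
For $0\le i<P$, the space $\Omega^{(i)}$ is a staircase of shape $(i,\kappa)$.
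\end{proposition}

\begin{proof}
Let $\cL$ be the space of all series in the monomials $\mon{b,l}$ with $l<-M$. It is a staircase of shape $(0,(db+M)_b)$. For large $M>0$, it is an open subspace of $\Omega^{(0)}$. For large $r$, it contains every form vanishing to order $p^r-1$ at the place of $K'$, and so $\cC^r(\cL)=\Omega^{(0)}$.

By Lemma \ref{Lkey}, $\cC^r(\cL)$ is a staircase for the sequence $\kappa_b+p^{-r}(M+d\xi(\lfloor b/p^r\rfloor))$. This tends to $\kappa_b$ from above. Thus $\kappa$ is non-decreasing, and for large $r$ the two sequences define the same set of monomials. This proves the case $i=0$. The general case follows because $\omega_\alpha-\alpha$ has greater height than $\alpha$.
\end{proof}

\subsection{Exact 1-forms}

Let $\Lambda^i\subset \dd K$ be the set of coefficients of $T^i$ in the exact elements of $\Omega^{(i)}$. It is a finitely generated $\cO^p$-module, hence closed. Multiplication by $T$ shows that $\Lambda^i\subset\Lambda^{i+1}$.

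\begin{lemma}\label{Ldegree}
Suppose $p\nmid l$, and let $t=\#\{u\mid 1\le u<P-i,\ du+l\equiv0\bmod p\}$. Then $\Lambda^i$ has an element of degree $l$ if and only if $l<di-\kappa_{i+t}$.
\end{lemma}

\begin{proof}
Let $c=di-l$. Suppose $\omega\in\Omega^{(i)}$ is exact and its coefficient of $T^i$ has degree $l$. If $\omega$ has weight less than $c$, then its initial form has height greater than $i$. By Lemma \ref{Lkey}(1), we can raise the weight by subtracting an exact element of $\Omega^{(i+1)}$. Thus $l$ occurs exactly when the kernel of $\gamma_c$ for $\Omega^{(i)}$ is larger than the kernel for $\Omega^{(i+1)}$.

Since $p\nmid l$, both maps have a target of dimension $t$. With $s=s(c)$ computed for $\Omega^{(i)}$, the kernels have dimensions $\max\{0,s-t\}$ and $\max\{0,s-1-t\}$. These differ exactly when $s>t$, that is, when $\kappa_{i+t}<c$.
\end{proof}

In particular, $\Lambda^i$ contains all exact forms of sufficiently negative degree. So the index
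\[
[\Lambda^i:\dd\cO]=\dim\Lambda^i/(\Lambda^i\cap\dd\cO)-\dim\dd\cO/(\Lambda^i\cap\dd\cO)
\]
is defined. Let $h=\lceil P/2\rceil-1$. For odd $p$, let $\delta=d(P-1)/(2P)$, which is not an integer, and let
\[
I(d,n)=\{l\in\ZZ\mid 0<l<\delta,\ l\equiv du\bmod p\text{ for some }1\le u\le(p-1)/2\}.
\]

\begin{proposition}\label{Pmiddle}
If $p=2$, then $\Lambda^h\subset\dd\cO\subset\Lambda^{h+1}$. If $p$ is odd, then the set of degrees of elements of $\Lambda^h$ is obtained from the set of negative integers prime to $p$ by replacing $-l$ with $l$ for each $l\in I(d,n)$. In that case $[\Lambda^h:\dd\cO]=0$, and $\Lambda^h=\dd\cO$ if $I(d,n)$ is empty.
\end{proposition}

\begin{proof}
Suppose $p$ is odd, and let $\beta=(p+1)P/(2p)$. The digits of $\beta$ and $\beta-1$ give
\[
\xi(\beta)=\frac{P}{2p}+\frac1{2P},\qquad \xi(\beta-1)=\frac{P}{2p}-\frac1{2P}.
\]
So $\kappa_\beta=dh+\delta$ and $\kappa_{\beta-1}=dh-\delta$. Apply Lemma \ref{Ldegree} with $i=h$. If $l\equiv du\bmod p$ with $1\le u\le(p-1)/2$, then $h+t=\beta-1$, and the condition is $l<\delta$. For the other classes prime to $p$, we have $h+t=\beta$, and the condition is $l<-\delta$. This is the claim.

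Suppose $p=2$. If $P\ge4$, then $t=P/4$ for both $i=h$ and $i=h+1$, and
\[
\kappa_{3P/4-1}=dh+d/P,\qquad \kappa_{3P/4}=d(h+1)-d/P.
\]
If $P=2$, then $i+t=1$ in both cases and $\kappa_1=d/2$. So the degrees in $\Lambda^h$ are the odd $l<-d/P$, and those in $\Lambda^{h+1}$ are the odd $l<d/P$. The inclusions follow.
\end{proof}

\begin{lemma}\label{Lempty}
For odd $p$, the set $I(d,n)$ is empty if and only if $d\mid p-1$ or $(p,d,n)=(3,5,1)$.
\end{lemma}

\begin{proof}
Suppose $d<p$. An integer $l$ is less than $\delta$ exactly when $l<d/2$. If $du=pv+l$ with $0<l<d/2$, then $0<u<p/2$ exactly when $0<v<d/2$. So $I(d,n)$ is non-empty exactly when, for some $0<v<d/2$, the least non-negative residue of $pv$ modulo $d$ exceeds $d/2$. There is no such $v$ if $d\mid p-1$. Otherwise, let $\rho\ge2$ be the residue of $p$ modulo $d$; it is prime to $d$, so $\rho\ne d/2$. If $\rho>d/2$, take $v=1$. If $\rho<d/2$, take the least $v$ with $v\rho>d/2$. Then $v\rho<d$, and so $v<d/2$.

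Suppose $d>p$, and write $d=pv+l$ with $0<l<p$. Since $\delta\ge d(p-1)/(2p)$, we have $l\in I(d,n)$ whenever $l(p+1)<vp(p-1)$. This holds unless $d=2p-1$. If $d=2p-1$ and $p\ge5$, then $p-2\in I(d,n)$, with $u=2$. Finally, if $p=3$ and $d=5$, then the only candidate is $l=2$, and $2<\delta$ exactly when $n\ge2$.
\end{proof}

\subsection{The local contribution}\label{Scount}

\begin{proposition}\label{Pcount}
We have $\sum_{i=h+1}^{P-1}[\Lambda^i:\dd\cO]=A(d,n)$.
\end{proposition}

\begin{proof}
Let $\lambda(i)=\dim\Omega^{(i)}/\cC(\Omega^{(i)})$ and $e(b)=\lceil d\xi(b)\rceil$. Taking the coefficient of $T^i$ identifies $\Omega^{(i)}/\Omega^{(i+1)}$ with the space $J\subset\Omega_K$ of forms of degree less than $e(i)$, compatibly with $\cC$. The regular forms have finite codimension in $J$, and $\cC$ is surjective on them. So $\dim J/\cC(J)=\dim(J\cap\dd K)/\dd\cO$. The snake lemma now gives
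\[
\lambda(i)-\lambda(i+1)=\dim J/\cC(J)-\dim(J\cap\dd K)/\Lambda^i=[\Lambda^i:\dd\cO].
\]
It remains to compute $\lambda(h+1)$. By Lemma \ref{Lkey}(2),
\[
\lambda(i)=\sum_{b=i}^{P-1}\big(e(b)-e'(b)\big),\quad\text{where }e'(b)=\left\lceil\frac{d(b-b^*)+e(b^*)}{p}\right\rceil.
\]
For an integer $z$, we have $\sum_{u=0}^{p-1}\lceil(z+du)/p\rceil=z+(d+1)(p-1)/2$. Summing over $B$ blocks of length $p$ gives
\begin{equation}\label{Eblock}
\sum_{b=i}^{i+pB-1}e'(b)=\sum_{b=i}^{i+B-1}e(b)+\frac{p-1}{2}(dB^2+B).
\end{equation}
When $i=0$ we have $e'=e$, so \eqref{Eblock} is a recursion for the partial sums of $e$.

{\bf Case 1:} Suppose $p$ is odd. Let $B=(p^{n-1}-1)/2$, so that $\beta=h+1+B$ and $B^2+B=(p^{2n-2}-1)/4$. Apply the recursion $n-1$ times to the sums over $b<P$ and $b<\beta$. Since $\xi(b)=b/p$ for $b<p$, this gives
\[
\sum_{b=\beta}^{P-1}e(b)=\sum_{u=1}^{(p-1)/2}\left\lceil\frac{d(2u-1+p)}{2p}\right\rceil+\frac{p-1}{2}\left(\frac{3p+1}{p+1}\,d(B^2+B)+B\right).
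\]
For $i=h+1$, the range $i\le b<P$ consists of $B$ full blocks and $(p-1)/2$ further values. The latter have $b^*=\beta$, and the $u$th of them has $e'(b)=dB+\lceil d(2u-1+p^{-n})/(2p)\rceil$. So
\[
\lambda(h+1)=\sum_{b=\beta}^{P-1}e(b)-\frac{p-1}{2}\big(d(B^2+B)+B\big)-\sum_{u=1}^{(p-1)/2}\left\lceil\frac{d(2u-1+p^{-n})}{2p}\right\rceil=A(d,n).
\]

{\bf Case 2:} Suppose $p=2$. If $n=1$, then $\lambda(1)=\lfloor e(1)/2\rfloor=A(d,1)$. If $n\ge2$, let $B=P/4$. The recursion gives $\sum_{b=3B}^{4B-1}e(b)=\lceil5d/4\rceil+7d(B^2-1)/6+(B-1)/2$. Subtracting $(dB^2+B)/2$ yields
\[
\lambda(h+1)=2d(B^2-1)/3+\lfloor(3d+1)/4\rfloor=A(d,n).\qedhere
\]
\end{proof}

\subsection{A filtration of the sheaf of exact 1-forms}\label{Sglobal}

Let $\pi:Y\to X$ be a cover as in Theorem \ref{T1}, with group $\langle\sigma\rangle$, and define $T$ by $E(T)=\sigma$. Let $q_j=p^{N-n_j}$. The inertia group at $Q_j$ is generated by $\sigma^{q_j}=E(T^{q_j})$. So the previous sections apply at $Q_j$, with $T^{q_j}$ in place of $T$. We write $\Lambda^i_j$ and $h_j$ for the resulting objects. Put
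\[
H=\lceil p^N/2\rceil-1,\qquad {\bf A}=\sum_jq_jA(d_j,n_j).
\]

By the normal basis theorem, the space $\Omega_{k(Y)}$ of rational 1-forms is free of rank one over $k(X)[T]/T^{p^N}$. The map $T^i\omega\mapsto\Tr(\omega)$ identifies $T^i\Omega_{k(Y)}/T^{i+1}\Omega_{k(Y)}$ with $\Omega_{k(X)}$, and it commutes with $\cC$. Let $\cB^i$ be the subsheaf of $\pi_*B_Y$ of sections lying in $T^i\Omega_{k(Y)}$. Then $\cG^i=\cB^i/\cB^{i+1}$ is a coherent $\cO_X^p$-module of exact rational forms on $X$, and $\cG^i\subset\cG^{i+1}$ for $i<p^N-1$.

Away from the branch points the cover splits over the completed local rings, so $\cG^i$ agrees with $B_X$ there. At $Q_j$, the completed stalk of $\pi_*\Omega^1_Y$ is $\bigoplus_{a<q_j}T^a\Omega^{(0)}$, where $\Omega^{(0)}$ is the space of regular forms at one point above $Q_j$. Since $T$ commutes with $\cC$, the completed stalk of $\cG^i$ at $Q_j$ is $\Lambda_j^{\lfloor i/q_j\rfloor}$. In particular, the stalk of $\cG^H$ is $\Lambda_j^{h_j}$, and
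\[
\chi(\cG^i)=\sum_j\big[\Lambda_j^{\lfloor i/q_j\rfloor}:\dd\cO\big].
\]

\begin{proposition}\label{Pglobal}
We have $a_Y\ge{\bf A}$. If $p=2$, then equality holds. If $p$ is odd, then equality holds if and only if $H^0(\cG^H)=0$.
\end{proposition}

\begin{proof}
As $i$ runs from $H+1$ to $p^N-1$, the integer $\lfloor i/q_j\rfloor$ takes each value from $h_j+1$ to $p^{n_j}-1$ exactly $q_j$ times. The only other value it can take is $h_j$. That happens only for odd $p$, when the corresponding index is $0$. By Proposition \ref{Pcount}, $\chi(\cB^{H+1})={\bf A}$. Hence $a_Y=h^0(\cB^0)\ge{\bf A}$.

Suppose that $H^0(\cG^H)=0$ and $H^1(\cG^{H+1})=0$. The inclusions $\cG^i\subset\cG^{i+1}$ have cokernels of finite support. So $H^0(\cG^i)=0$ for $i\le H$ and $H^1(\cG^i)=0$ for $i>H$. Therefore $a_Y=h^0(\cB^{H+1})={\bf A}$.

If $p=2$, both hypotheses hold, because $\cG^H\subset B_X\subset\cG^{H+1}$ by Proposition \ref{Pmiddle}. If $p$ is odd, then $\chi(\cG^H)=0$, so the first hypothesis implies the second.

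Conversely, suppose $p$ is odd and $a_Y={\bf A}$. Then $h^0(\cB^H)\le{\bf A}=\chi(\cB^H)$, so $H^1(\cB^H)=0$. Its quotient $H^1(\cG^H)$ vanishes too, and hence so does $H^0(\cG^H)$.
\end{proof}

\subsection{Varying the local coordinates}

\begin{proposition}\label{Pvary}
Suppose $p$ is odd and some $I_j=I(d_j,n_j)$ is non-empty. Then the family in Theorem \ref{T1} contains a cover with $H^0(\cG^H)=0$ and a cover with $H^0(\cG^H)\ne0$.
\end{proposition}

\begin{proof}
For each $j$, fix an extension of $k((1/x))$ of type $(d_j,n_j)$ and a generator of its Galois group. Let $D_j$ be the set of degrees in $\Lambda_j^{h_j}$. For $l\in D_j$, fix an element $\eta_{j,l}(x)$ of $\Lambda_j^{h_j}$ with leading term $x^l\dd x/x$. Fix $M>\max d_j$ and a uniformizer $s_j$ at $Q_j$. Given $v=(v_{j,a})$ with entries in $k$, let
\[
x_j=s_j^{-1}\Big(1+\sum_{a=1}^{2M}v_{j,a}s_j^a\Big).
\]
By Section \ref{Switt}, some cover in the family is induced at each $Q_j$ from the fixed extension, with $x=x_j$.

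Consider the direct sum over $j$ of the exact local forms of degree at most $M$, modulo those of degree less than $-M$. It has the basis $\theta_{j,l}=s_j^{-l}\dd s_j/s_j$, for $|l|\le M$ and $p\nmid l$. Since $X$ is ordinary, for each such $l>0$ there is a unique exact form $\omega_{j,l}$ on $X$ whose only pole is at $Q_j$, with polar part $\theta_{j,l}$. Form the matrix whose columns are the $\omega_{j,l}$, together with the $\eta_{j,l}(x_j)$ for $l\in D_j$ and $l\ge-M$. It is square by Proposition \ref{Pmiddle}. Its determinant $\Delta(v)$ vanishes exactly when $H^0(\cG^H)\ne0$. It suffices to show that the polynomial $\Delta$ is not constant.

Give $v_{j,a}$ grade $a$. The entry in row $(j',l')$ of a column labelled $(j,l)$ has grade at most $l-l'$. Keeping only the terms of grade $l-l'$ replaces $\omega_{j,l}$ by $\theta_{j,l}$, and $\eta_{j,l}(x_j)$ by $x_j^l\dd x_j/x_j$. The sum of the column labels $l$, minus the sum of the row labels $l'$, is $2\sum_j\sum_{l\in I_j}l>0$. The part of $\Delta$ of this grade is therefore $\pm\prod_j\Delta_j$. Here $\Delta_j$ is the determinant of the coefficients of the $\theta_{j,l'}$ with $l'<0$ in the forms $x_j^l\dd x_j/x_j$ with $l\in D_j$ and $l\ge-M$.

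It remains to see that $\Delta_j\ne0$. At $v=0$, its columns with $l<0$ are $-\theta_{j,l}$, and its columns with $l\in I_j$ vanish. For $l,l'\in I_j$, the coefficient of $\theta_{j,-l'}$ in $x_j^l\dd x_j/x_j=\dd(x_j^l)/l$ has linear term $l'v_{j,l+l'}$. So the part of $\Delta_j$ of ordinary degree $\#I_j$ is a non-zero constant times $\det(v_{j,l+l'})_{l,l'\in I_j}$. In this determinant, only the identity permutation produces $\prod_{l\in I_j}v_{j,2l}$, as one sees by starting with the largest $l$. Hence $\Delta_j\ne0$.
\end{proof}

\subsection{Main result}\label{Smain}

\begin{proof}[Proof of Theorem \ref{T1}]
The family is non-empty by Section \ref{Switt}. By Proposition \ref{Pglobal}, $a_Y\ge{\bf A}$ throughout the family, with equality if $p=2$.

Suppose $p$ is odd. If every $I(d_j,n_j)$ is empty, then $\cG^H=B_X$ by Proposition \ref{Pmiddle}, and so $a_Y={\bf A}$ for every cover. Otherwise, Propositions \ref{Pglobal} and \ref{Pvary} give one cover with $a_Y={\bf A}$ and another with $a_Y>{\bf A}$. Together with Lemma \ref{Lempty}, this proves (1) and (2).

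For (3), suppose $d\mid p-1$. For $1\le u\le(p-1)/2$, the number $d(2u-1)/(2p)$ is not an integer, and $dp^{-n}<1$. So the sum in the definition of $A(d,n)$ does not depend on $n$, and equals $A(d,1)$. By (1) and (2), $A(d,1)$ is the $a$-number of $y^p-y=x^d$, which is $a(d)$ by \cite{FP}.
\end{proof}

\section{Finer invariants when the first breaks divide $p-1$}

\subsection{Powers of the Cartier operator}

Let $Y\to X$ be as in Theorem \ref{T2}, and let $P=p^N$. We identify a 1-form on $Y$ with the collection of its expansions at all the $Q_j$. The {\it position} of the monomial $\mon{b,l}$ at $Q_j$ is $\tau=l/d_j$, which lies in $\frac1{p-1}\ZZ$. We divide weights and coweights at $Q_j$ by $d_j$, so that they become $b-\tau$ and $b-p\tau$. A monomial is {\it polar} if $\tau>0$.

Adding $1$ to $b$ increases $\xi(b)$ by a positive amount which is at most $1/p$. Therefore $\mu(\tau+\frac1{p-1})\ge\mu(\tau)+1$. It follows that, for each $r\ge0$, the function
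\[
\nu_r(\tau)=\mu(\tau)-\tau+r(p-1)\tau
\]
is non-decreasing on the positive elements of $\frac1{p-1}\ZZ$.

Let $S_r$ be the set of polar monomials, at all the branch points, with $\mu(\tau)+r(p-1)\tau\le b<P$. Let $Z_0$ be the subspace of $H^0(Y,\Omega^1_Y)$ on which $\cC$ is nilpotent, and let $Z_r=\cC^r(Z_0)$.

\begin{lemma}\label{Lpolar}
If $0\ne\omega\in Z_0$, then the terms of $\omega$ of least weight are polar, and so are its terms of least coweight.
\end{lemma}

\begin{proof}
Let $b$ be maximal such that $\omega=T^b\omega_0$ for a rational form $\omega_0$. In every expansion of $\omega$, the first non-zero coefficient is that of $T^b$, and it equals $\Tr(\omega_0)$. This form on $X$ is regular away from the $Q_j$ and is killed by a power of $\cC$. Since $X$ is ordinary and exact forms have no residues, $\cC$ is injective on forms with at most simple poles. So $\omega$ contains a polar monomial of height $b$, whose weight and coweight are less than $b$. Each non-polar monomial of $\omega$ has weight and coweight at least $b$.
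\end{proof}

\begin{proposition}\label{Ppowers}
For each $r\ge0$, the initial forms of the elements of $Z_r$ have the same span as $S_r$.
\end{proposition}

\begin{proof}
For $r=0$, the initial forms lie in the span of $S_0$, by Proposition \ref{Pregular} and Lemma \ref{Lpolar}. By the same proposition, $\pi_*\Omega^1_Y$ has a filtration with graded pieces $\Omega^1_X(\sum_j\lceil d_j\xi(b)\rceil Q_j)$, for $0\le b<P$. So the genus of $Y$ satisfies
\[
g_Y-1=P(g_X-1)+\sum_j\sum_{b=1}^{P-1}\lceil d_j\xi(b)\rceil.
\]
By the Deuring-Shafarevich formula \cite{Crew}, the $p$-rank satisfies $s_Y-1=P(g_X-1)+(m+1)(P-1)$. Thus $\dim Z_0=g_Y-s_Y=\#S_0$, which proves the case $r=0$.

Assume the claim for $r$. Fix $c$ and $j$, and list in increasing order the positive $\tau\in\frac1{d_j}\ZZ$ with $c+\tau\in\ZZ$. Because $(p-1)\tau\in\ZZ$, these are also the positive $\tau\in\frac1{d_j}\ZZ$ with $c+p\tau\in\ZZ$. At $Q_j$:
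\begin{itemize}
\item the monomials of weight $c$ in $S_r$ are given by the $\tau$ with $\nu_r(\tau)\le c$ and $c+\tau<P$;
\item the polar monomials of coweight $c$ are given by the $\tau$ with $0\le c+p\tau<P$.
\end{itemize}
If the first set is non-empty, then both are initial segments of the list. Lemma \ref{Lminor} then applies to the map \eqref{Egamma} between their spans, with $i$ the least height in the first set.

Let $\Gamma_c$ be the direct sum of these maps over $j$, and order monomials by coweight, then height, then $j$. The first monomials of the elements of the image of $\Gamma_c$ are those with $\nu_r(\tau)\le c$ and $c+p\tau<P$. These are exactly the monomials of coweight $c$ in $S_{r+1}$.

If $\Gamma_c$ is not injective, then some position $\tau$ has $\nu_r(\tau)\le c$ and $c+p\tau\ge P$. If $\Gamma_{c'}$ is not surjective, then some position $\tau'$ has $\nu_r(\tau')>c'$ and $c'+p\tau'<P$. These cannot both happen with $c\le c'$, since they would give both $\tau'>\tau$ and $\tau'<\tau$.

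Now let $\omega\in Z_r$, and suppose that $\cC(\omega)\ne0$ has coweight $c'$. We claim that its part of coweight $c'$ lies in the image of $\Gamma_{c'}$. If $\Gamma_{c'}$ is surjective, this follows from Lemma \ref{Lpolar}. If not, then $\Gamma_c$ is injective for all $c\le c'$. So $\omega$ has weight $c'$, and the claim holds again. Conversely, every non-zero element of the image arises in this way. Thus the set of first monomials of the elements of $Z_{r+1}$ is $S_{r+1}$.

By elimination, $Z_{r+1}$ has a basis $\omega_\alpha$, for $\alpha\in S_{r+1}$, such that $\omega_\alpha-\alpha$ involves only later monomials outside $S_{r+1}$. Let $\alpha$ have position $\tau$ and coweight $c$. Let a polar monomial of $\omega_\alpha-\alpha$ have position $\tau'$ and coweight $c'$. Then $\nu_r(\tau')>c'\ge c\ge\nu_r(\tau)$, so $\tau'>\tau$. Its weight $c'+(p-1)\tau'$ therefore exceeds the weight of $\alpha$. By Lemma \ref{Lpolar}, the initial form of $\omega_\alpha$ is $\alpha$.
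\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{Ppowers}, the kernel of $\cC^r$ has dimension $\#S_0-\#S_r$. Counting the heights $b$ for each $j$ and $l$ gives the formula.
\end{proof}

\subsection{The $p$-divisible group of an Artin-Schreier curve}

We combine Zhu's theorem on Newton polygons with the argument behind the Newton-Hodge decomposition of Katz \cite[Section 1.6]{Katz}, applied over the ramified ring $\widetilde W=W(k)[\zeta_p]$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal E$ be the multiset consisting of $m$ copies of $0$, $m$ copies of $p-1$, and the integers $l(p-1)/d_j$ for $0\le j\le m$ and $0<l<d_j$. Let $M=H^1_{\rm cris}(Y/W(k))$ and $\sigma(y)=y+1$. The quotient of $Y$ by $\sigma$ is $\PP^1$, so $1+\sigma+\cdots+\sigma^{p-1}$ kills $M$. Thus $M$ is a free module over the discrete valuation ring $\widetilde W$, of rank $2g_Y/(p-1)=\#\mathcal E$, and $F$ is $\varphi$-linear.

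By \cite[Corollary 1.3]{Zhu}, if $f$ is defined over a finite field, then the Newton slopes of $M$ are the numbers $e/(p-1)$ for $e\in\mathcal E$, each repeated $p-1$ times. The functions $f$ with given pole orders are parametrized by a scheme of finite type over $\FF_p$, on which the Newton polygon is constructible \cite[Section 2.3]{Katz}. So the same holds over $k$.

Next, $V$ induces a semi-linear bijection $M/FM\to VM/pM$, and $VM/pM\cong H^0(Y,\Omega^1_Y)$ compatibly with $\sigma$ \cite{Oda}. Put the poles of $f$ at $\infty,z_1,\ldots,z_m$. By \cite[Lemma 1]{Sullivan}, a basis of $H^0(Y,\Omega^1_Y)$ consists of the forms
\[
x^{l-1}y^a\dd x\quad(j=0,\ l\ge1),\qquad (x-z_j)^{-l-1}y^a\dd x\quad(j\ge1,\ l\ge0),
\]
with $a\ge0$ and $ad_j+lp<(p-1)d_j$. For fixed $j$ and $l<d_j$, these span one Jordan block for $\sigma$, of size $(d_j-l)(p-1)/d_j$. Hence the elementary divisors of $F$ on $M$ are the $\varpi^e$ for $e\in\mathcal E$.

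Let $e$ be the least element of $\mathcal E$, and let $t$ be its multiplicity. Then $F_1=\varpi^{-e}F$ preserves $M$. By Fitting's lemma, $M=M'\oplus M''$, where $F_1$ is bijective on $M'$ and topologically nilpotent on $M''$. The Newton slopes show that $M'$ has rank $t$ over $\widetilde W$. Since $k$ is algebraically closed, $M'$ has a $\widetilde W$-basis fixed by $F_1$, and so $M'\cong M_e^t$. The slopes and the elementary divisors of $M''$ are both given by the remaining elements of $\mathcal E$. The theorem follows by induction on the rank.
\end{proof}

\subsection{Open questions}

Two cases are not settled by these results.

{\bf Question 1:} For odd $p$, which families of $\ZZ/p^N$-covers have constant $a$-number when an upper break is allowed to exceed $p$ times the previous one?

{\bf Question 2:} Suppose $N\ge2$ and each $d_j$ divides $p-1$. Are the ranks of the powers of $\cC$ constant when the inertia groups have different orders? Is the Ekedahl-Oort type constant in the setting of Theorem \ref{T2}?

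\end{document}
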